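# One leak is decidable, two are not: the value of probabilistic automata beyond the leaktight class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fijalkow, Gimbert and Oualhadj proved that the value 1 problem is PSPACE-complete for leaktight probabilistic automata. We extend this to a strictly larger class, which contains all automata with at most one leak at a time. For this class we also show that the value itself can be computed to any precision in polynomial space. Finally, every possible configuration of two simultaneous leaks makes the value 1 problem undecidable.

## 1. Setting and results

### 1.1 Definitions

A probabilistic automaton $\mathcal A$ has $n\ge2$ states, an initial state $i$, accepting states $F$, and a rational stochastic matrix $M_a$ for each letter $a$. For a word $w$, let $M_w$ be the product of its letter matrices. Put
$$\Pr\nolimits_{\mathcal A}(w)=\sum_{t\in F}M_w(i,t),\qquad \mathrm{val}(\mathcal A)=\sup_w \Pr\nolimits_{\mathcal A}(w).$$
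Let $p$ be the minimum of $1/2$ and all positive transition probabilities. Numbers are encoded in binary.

We write $[M]$ for the Boolean support of $M$, and $J$ for the all-ones matrix. Matrix inequalities are entrywise. The norm $\|M\|$ is the largest $\ell^1$-norm of a row, so errors add under products of stochastic matrices.

A *pair* $(g,B)$ consists of two Boolean $n\times n$ matrices $g\le B$ with no zero row. Pairs multiply componentwise.

Let $(e,B)$ be an idempotent pair. A state $r$ is *recurrent* if $e(r,t)=1$ implies $e(t,r)=1$. The recurrent states split into *classes*, and the row in $e$ of a recurrent state is its class. Every row of $e$ contains a class, and contains every class that it meets.

For classes $C,C'$, write $C\to C'$ if $B(r,r')=1$ for some, equivalently all, $r\in C$ and $r'\in C'$. This is a preorder. A **leak** is a relation $C\to C'$ with $C\ne C'$. The **leak graph** of $(e,B)$ is the directed graph formed by the leaks, without isolated vertices.

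A pair $(g,B)$ is a *limit pair* of $\mathcal A$ if there are words $w_k$ with $[M_{w_k}]=B$ such that $M_{w_k}$ converges to a matrix with support $g$. The leak graphs of $\mathcal A$ are those of its idempotent limit pairs. The automaton is **leaktight** if these graphs have no edge. This is the definition of [FGKO], and it includes all automata that are leaktight in the sense of [FGO]. We call $\mathcal A$ **one-leak** if each of its leak graphs has at most one edge.

A *routing* of $(e,B)$ is a map $f$ on classes with $C\to f(C)$ for all $C$. Define $e^f$ as follows: its row $s$ is the union of the classes $f(C)$, over the classes $C$ contained in row $s$ of $e$. The identity routing gives the usual iteration $e^\sharp$, which keeps only the recurrent columns of $e$.

The *extended Markov monoid* $\mathcal G$ of [FGO] is the smallest monoid of pairs that contains all $([M_a],[M_a])$ and contains $(e^\sharp,B)$ for each of its idempotents $(e,B)$. A *witness* is a pair $(g,B)\in\mathcal G$ such that row $i$ of $g$ is contained in $F$.

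We call $\mathcal A$ **steerable** if $(e^f,B)\in\mathcal G$ for every idempotent $(e,B)\in\mathcal G$ and every routing $f$.

### 1.2 Best previous results

In general, the value 1 problem is undecidable [GO] and the value cannot be approximated [CL].

For leaktight automata the value 1 problem is PSPACE-complete [FGO, FGKO]. This class contains the other classes for which the problem was known to be decidable [FGKO, F]. When a leaktight automaton has value below 1, [FGO] bounds the gap from below by $p^{2^{2^{O(n^2)}}}$. Kelmendi and Gimbert [KG] remark informally that two or more simultaneous leaks are the source of undecidability.

Approximation of the value was known for polynomially ambiguous automata [DJ+]. After trimming, these are leaktight (Section 7). Approximation was also obtained recently for posterior-deterministic POMDPs [FG+], which have deterministic transitions when there are no observations. I know of no earlier algorithm, of any complexity, that approximates the value of all leaktight automata.

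### 1.3 New results

**Theorem A.**

1. We have leaktight $\subsetneq$ one-leak $\subsetneq$ steerable. Membership in each of the two larger classes is decidable in polynomial space.
2. A steerable automaton has value 1 if and only if it has a witness. The value 1 problem is PSPACE-complete for both larger classes.
3. A steerable automaton without a witness has value at most $1-p^{2^{O(n^6)}}$. A doubly exponentially small gap is unavoidable, even for leaktight automata.

**Theorem B.** Given a steerable automaton $\mathcal A$ and a rational $\varepsilon>0$ in binary, one can compute in polynomial space a number within $\varepsilon$ of $\mathrm{val}(\mathcal A)$. Already for leaktight automata, this task is PSPACE-hard and the exact comparison $\mathrm{val}(\mathcal A)>1/2$ is undecidable.

**Theorem C.** Let $\mathcal F$ be a family of directed graphs closed under isomorphism and subgraphs. Let $\mathcal C$ be the class of automata whose leak graphs all belong to $\mathcal F$. Exactly one of the following holds.

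* Every automaton in $\mathcal C$ is one-leak, so the algorithms of Theorems A and B apply.
* No algorithm distinguishes value 1 from value at most $1/2$ on $\mathcal C$.

Thus one-leak automata form the largest decidable class that can be defined by forbidding subgraphs of leak graphs.

## 2. The monoid $\mathcal G$

Put $\Gamma=3^{n^2}$, so that $|\mathcal G|\le\Gamma$.

**Lemma 1.** If every idempotent of $\mathcal G$ has at most one leak, then $\mathcal A$ is steerable.

*Proof.* Let $(e,B)\in\mathcal G$ have the single leak $C_0\to C_1$. Its only nonidentity routing $f$ sends $C_0$ to $C_1$ and fixes the other classes. Since $B$ is the support of a word, $(B,B)\in\mathcal G$. Hence $(e^\sharp B^\sharp e^\sharp,B)\in\mathcal G$.

The image of a class $C$ under $B^\sharp e^\sharp$ is a nonempty union of classes $C'$ with $C\to C'$. For $C\ne C_0$ it is therefore $C$.

Suppose the image of $C_0$ contained $C_0$. Then $C_0$ would be reachable in $B$ from a $B$-recurrent state, so its states would be $B$-recurrent. This would give a second leak $C_1\to C_0$. So the image of $C_0$ is $C_1$, and $e^\sharp B^\sharp e^\sharp=e^f$. ∎

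Let $\mathcal G_0$ be the monoid generated by the letters. Let $\mathcal G_{k+1}$ be generated by $\mathcal G_k$ and the iterates of its idempotents. The next lemma is Kirsten's argument [Ki], as used in [FGO].

**Lemma 2.** We have $\mathcal G=\mathcal G_n$, and membership in $\mathcal G$ is decidable in polynomial space.

*Proof.* For an idempotent $e$, call $l$ *looped* if $e(l,l)=1$. Let $\kappa(e)\in\{1,\dots,n\}$ count the looped states up to mutual reachability. By pigeonhole applied to $e=e^{n+2}$, whenever $e(s,t)=1$ there is a looped $l$ with $e(s,l)=e(l,t)=1$. This has two consequences.

* If $e^\sharp\ne e$, some looped state is not recurrent, so $\kappa(e^\sharp)<\kappa(e)$.
* If $e'=xey$ is idempotent, then $\kappa(e')\le\kappa(e)$. Indeed, assign to each $e'$-looped $s$ an $e$-looped $l$ with $(xe)(s,l)=(ey)(l,s)=1$. States with equivalent images are equivalent.

Consider an expression for an element of $\mathcal G$ that applies iteration only when $e^\sharp\ne e$. Since $e^\sharp=ee^\sharp$, the first component of an expression is a two-sided multiple of that of each subexpression. So $\kappa$ strictly decreases outwards along nested iterations, and their nesting depth is at most $n$.

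Each element of $\mathcal G_k$ is a product of at most $\Gamma$ generators. A nondeterministic algorithm can guess these recursively, storing one running product per level. Savitch's theorem concludes. ∎

For $0<\delta\le1/2$, a word is *$\delta$-short* if its length is at most $(1/(p\delta))^{2^{\mathrm{poly}(n)}}$. The polynomial is absolute, but may differ between statements.

**Lemma 3.** For every $(g,B)\in\mathcal G$ there is a stochastic matrix $P$ with $[P]=g$ and the following property. For every $\delta$, some $\delta$-short word $z$ satisfies $[M_z]=B$ and $\|M_z-P\|\le\delta$.

If $(g,B)$ is idempotent, then $P^\infty=\lim_m P^m$ is such a matrix for $(g^\sharp,B)$.

*Proof.* We prove the first statement for $\mathcal G_k$ by induction, with $P\ge p^{c_k}g$ and $|z|\le(1/(p\delta))^{\ell_k}$. We can take $c_0=\ell_0=\Gamma$.

Let $(e,B)\in\mathcal G_k$ be idempotent, with matrix $P$, and put $\eta=p^{c_k}$. From every state, one step of $P$ reaches a recurrent state with probability at least $\eta$. Within a class, all entries of $P$ are at least $\eta$. By Doeblin's bound, $P^\infty$ exists and
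$$\|P^{2m}-P^\infty\|\le4(1-\eta)^m.$$
The support of $P^\infty$ is contained in $e^\sharp$, and $P^\infty=PP^\infty P\ge\eta^2e^\sharp$.

Take $m=\lceil8/(\eta\delta)\rceil$ and a word $z$ that approximates $P$ within $\delta/(4m)$. Then $z^{2m}$ has support $B$ and approximates $P^\infty$ within $\delta$.

For a product of at most $\Gamma$ generators, multiply their matrices and approximate each within $\delta/\Gamma$. This gives $c_{k+1}=2\Gamma c_k$ and $\ell_{k+1}=O(\Gamma c_k\ell_k)$. Both are $2^{\mathrm{poly}(n)}$ for $k\le n$. ∎

In particular, every element of $\mathcal G$ is a limit pair, and a witness implies value 1.

## 3. A decomposition lemma and the value 1 problem

For Boolean matrices, write $X\le_{\mathcal J}Y$ if $X=UYV$ for some Boolean $U,V$. We use two results of Jecker [J, Theorems 1 and 2].

* A strict $\mathcal J$-chain of idempotent Boolean $n\times n$ matrices has at most $h=(n^2+n+2)/2$ elements.
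* Suppose that such chains in a finite monoid $S$ have at most $\ell$ elements. Then every sequence of $|S|^{4\ell}$ elements of $S$ has a nonempty consecutive factor with idempotent product.

Pairs embed as block diagonal $2n\times2n$ matrices. Hence there is $R=2^{O(n^4)}$ such that every sequence of $R$ pairs has a nonempty factor with idempotent product. Put $K=\Gamma R$.

The *depth* of a word $w$ is the largest $d$ for which there are idempotents
$$B_1>_{\mathcal J}\dots>_{\mathcal J}B_d\ge_{\mathcal J}[M_w].$$
It lies between 1 and $h$, and no factor of $w$ has larger depth. Let $\mathcal W_d$ consist of the empty word and the words of depth at most $d$. A *$d$-atom* is a word of $\mathcal W_{d-1}$, possibly followed by one letter.

A word $w$ has *type* $(g,B)\in\mathcal G$ at *cost* $c$ if $[M_w]=B$ and $M_w\ge p^cg$. Under concatenation, types multiply and costs add.

The next lemma is in the spirit of the summaries of Gimbert, Mascle and Totzke [GMT], which also use Jecker's bounds.

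**Lemma 4.** Let $d,L\ge1$, and suppose every $d$-atom has a type at cost $c$. Then every $w\in\mathcal W_d$ is a concatenation of at most $K+1$ pieces. Each piece is either a product of at most $KLR$ atoms, or a *bridge* $xyx'$ with the following properties.

* Each of $x$ and $x'$ is a product of $KLR$ atoms.
* Each of $x$ and $x'$ contains $L$ disjoint *anchors*, which are products of consecutive atoms. All $2L$ anchors have the same idempotent type $(e,B)$ at cost $Rc$.
* If $m$ is the factor between any two of these anchors, then $B[M_m]B=B$.

*Proof.* Repeatedly remove the shortest prefix not in $\mathcal W_{d-1}$. This writes $w$ as a product of atoms of depth exactly $d$, followed by one last atom.

Group the atoms of depth $d$ into *blocks* of $R$ atoms, and group the blocks into *windows* of $KL$ blocks. At most $KLR$ atoms remain, and they form the last piece. In each block, choose a nonempty sequence of consecutive atoms whose types have idempotent product. Call it the anchor of the block, and give it that type.

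Write $u\prec v$ if the anchor $u$ precedes the anchor $v$, they have the same type $(e,B)$, and the factor from the start of $u$ to the end of $v$ has support $B$. Since $B^2=B$, this is a strict partial order.

We claim that every antichain has at most $K$ elements. Otherwise some antichain contains anchors $u_0,\dots,u_R$, listed from left to right, of one type $(e,B)$. Let $X_j$ be the support of the factor from the start of $u_{j-1}$ to the end of $u_j$. Some product $B'=X_j\cdots X_k$ is idempotent.

The matrix $B'$ is the support of the factor from the start of $u_{j-1}$ to the end of $u_k$. So $B'=BB'B$, and $B'\ne B$ because the anchors are incomparable. For idempotents of a finite monoid, this implies $B'<_{\mathcal J}B$. Since $u_0$ has depth $d$, the word $w$ has depth at least $d+1$. This contradiction proves the claim.

By Dilworth's theorem, the anchors split into at most $K$ chains. Colour each window by a chain that contains at least $L$ of its anchors.

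Starting at the first unused window, form a piece that ends with the last window of the same colour. Repeat until all windows are used. Each piece is a single window or a bridge. No colour starts two pieces, so there are at most $K$ such pieces. ∎

**Lemma 5.** If $\mathcal A$ is steerable, every word has a type at cost $c^*=2^{O(n^6)}$.

*Proof.* We bound the cost $c_d$ needed on $\mathcal W_d$, starting from $c_0=0$. Apply Lemma 4 with $L=1$ and $c=c_{d-1}+1$. Consider a bridge with anchors $u,v$ of type $(e,B)$, separated by $m$.

For each class $C$ of $e$, choose a state $r_C\in C$ and a state $q_C$ with $M_m(r_C,q_C)\ge1/n$. Choose a class $f(C)$ in row $q_C$ of $e$. Since $e[M_m]e\le B$, the map $f$ is a routing.

If row $s$ of $e$ contains $C$ and $t\in f(C)$, then
$$M_{umv}(s,t)\ge M_u(s,r_C)\,M_m(r_C,q_C)\,M_v(q_C,t)\ge p^{2Rc+n}.$$
By steerability $(e^f,B)\in\mathcal G$, so $umv$ has this type at cost $2Rc+n$.

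The rest of $w$ consists of at most $2KR(K+1)$ atoms. Thus $c_d\le2^{O(n^4)}(c_{d-1}+1)$, and $c_h=2^{O(n^6)}$. ∎

**Proof of Theorem A, except for the examples and hardness in Section 7.**

Suppose $\mathcal A$ is steerable and has no witness. By Lemma 5, every word is rejected with probability at least $p^{c^*}$. Together with Lemma 3, this proves the value 1 criterion and the gap bound. By Lemma 2, the existence of a witness and steerability can both be checked in polynomial space, by enumerating pairs and routings.

It remains to show that $\mathcal A$ is one-leak if and only if every idempotent of $\mathcal G$ has at most one leak. Lemmas 1 and 2 then give the inclusion in the steerable class and the membership test. The forward implication follows from Lemma 3.

Conversely, assume the condition on $\mathcal G$. By Lemma 1, $\mathcal A$ is steerable. Let the words $w_k$ define an idempotent limit pair $(e,B)$. By Lemma 5, infinitely many of them have a common type $(g,B)$ at cost $c^*$. Hence $g\le e$. An idempotent power $(g',B)\in\mathcal G$ of this type also satisfies $g'\le e$.

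Each class of $e$ is closed under $g'$, so it contains a class of $g'$. Choosing one such class in each class of $e$ embeds the leak graph of $(e,B)$ in that of $(g',B)$. Thus $(e,B)$ has at most one leak. ∎

## 4. Short words suffice

For $0<\tau\le1$, define a metric on stochastic matrices of equal size by
$$d_\tau(X,Y)=\max_{s,t}\left|\ln\frac{X(s,t)+\tau}{Y(s,t)+\tau}\right|.$$
Note that $\|X-Y\|\le2n\,d_1(X,Y)$ for matrices of size at most $n$.

**Lemma 6 (replacement).** Let $A_1,\dots,A_k$ and $E_1,\dots,E_k$ be stochastic $r\times r$ matrices, with $r\le n$. Suppose $A_j\ge\beta_jE_j$ with $\beta_j\ge0$. Let $0<\delta\le1$, and suppose
$$\sum_j\beta_j\ge16n^2\ln(2/\tau)/\delta^2.$$
Then for some $j$ with $\beta_j>0$, replacing $A_j$ by $E_j$ changes $M=A_1\cdots A_k$ by at most $\delta$ in the metric $d_\tau$.

*Proof.* Fix $s,t$. Let $\mu_j$ be row $s$ of $A_1\cdots A_j$, and let $V_j(q)=(A_{j+1}\cdots A_k)(q,t)+\tau$. Then $V_{j-1}=A_jV_j$, and $m=\mu_jV_j=M(s,t)+\tau$ does not depend on $j$. Put
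$$\Phi_j=\sum_q\mu_j(q)V_j(q)\ln V_j(q),$$
$$D_j^{s,t}=\frac1m\sum_{q,q'}\mu_{j-1}(q)A_j(q,q')\Big(\sqrt{V_j(q')}-\sqrt{V_{j-1}(q)}\Big)^2.$$
The inequality $(\sqrt y-\sqrt x)^2\le y\ln(y/x)-y+x$ gives $mD_j^{s,t}\le\Phi_j-\Phi_{j-1}$. Since $\tau\le V_j\le2$, it follows that $\sum_jD_j^{s,t}\le\ln(2/\tau)$.

Summing over $s,t$, we find one index $j$ with $\beta_j>0$ and $D_j^{s,t}\le\beta_j\delta^2/16$ for all $s,t$. Let $M'$ be the product with $A_j$ replaced by $E_j$.

Give $(q,q')$ the weight $\mu_{j-1}(q)E_j(q,q')$. In the resulting $L^2$ space, the functions $\sqrt{V_j(q')}$ and $\sqrt{V_{j-1}(q)}$ have norms $\sqrt{M'(s,t)+\tau}$ and $\sqrt m$. Their distance is at most $\sqrt m\,\delta/4$. So $(M'(s,t)+\tau)/m$ lies between $(1-\delta/4)^2$ and $(1+\delta/4)^2$. ∎

**Proposition 7.** Let $\mathcal A$ be steerable and $0<\varepsilon\le1/2$. Every $M_w$ is within $\varepsilon$ of a convex combination of matrices of $\varepsilon$-short words. Consequently, some $\varepsilon$-short word is accepted with probability at least $\mathrm{val}(\mathcal A)-\varepsilon$.

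*Proof.* We prove the first statement on $\mathcal W_d$ by induction, for all $\varepsilon$, with length bound $(1/(p\varepsilon))^{b_d}$. The case $d=0$ is trivial. Put
$$\theta=\frac{\varepsilon}{10(K+1)},\qquad \eta=p^{Rc^*},\qquad L=\left\lceil\frac{64n^4}{\eta\theta^2}\right\rceil.$$
Apply Lemma 4 with cost $c^*$. Consider a bridge $xyx'$ whose anchors have type $(e,B)$. Let $E=P^\infty$ be the matrix that Lemma 3 provides for $(e^\sharp,B)$. Every anchor $u$ satisfies $M_u\ge\eta e\ge\eta E$.

Apply Lemma 6 to $x$ and to $x'$, with $\tau=1$ and $\delta=\theta/(2n)$. Give weight $\eta$ to the anchors and weight 0 to all other factors. One anchor on each side is replaced by $E$, and we obtain
$$\|M_{xyx'}-M_{x_0}\,EM_mE\,M_{x_1}\|\le2\theta.$$
Here $x_0$ and $x_1$ are products of at most $KLR$ atoms, and $B[M_m]B=B$.

Write $E=UW$, where $U(s,C)$ is the probability of absorption in the class $C$, and row $C$ of $W$ is the stationary distribution on $C$. The matrix $X=WM_mU$ is stochastic and indexed by classes. Since $e[M_m]e\le B$, we have $X(C,C')>0$ only if $C\to C'$. Therefore $X$ is a convex combination of the 0–1 matrices of routings $f$, with coefficients $\lambda_f=\prod_CX(C,f(C))$.

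By steerability, Lemma 3 gives a matrix $Z_f$ with support $e^f$ for every routing $f$. The product $WZ_fU$ is exactly the 0–1 matrix of $f$. Hence
$$EM_mE=\sum_f\lambda_f\,EZ_fE.$$
By Lemma 3, this is within $3\theta$ of a convex combination of matrices of $\theta$-short words. Over all bridges, the error so far is at most $\varepsilon/2$.

At most $A=2KLR(K+1)$ atoms remain. Approximate each within $\varepsilon/(2A)$ by the induction hypothesis, and multiply out the convex combinations. The total error is at most $\varepsilon$.

We have $A\le(1/(p\varepsilon))^{2^{\mathrm{poly}(n)}}$, so $b_d\le2^{\mathrm{poly}(n)}(b_{d-1}+1)$, with a polynomial independent of $d$. As $h=O(n^2)$, we get $b_h=2^{\mathrm{poly}(n)}$. ∎

This already makes the value computable. The words may have doubly exponential length, however, so polynomial space requires a further argument.

## 5. Searching doubly exponential lengths in polynomial space

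The lemmas and propositions of this section hold for **all** probabilistic automata.

### 5.1 Stability

Put $S(T)=(5\log_2T+10)^n$. The next proof adapts the collision and random restriction argument for the coin problem [BV, St, SVW].

**Lemma 8.** Let $A_j,B_j$, for $1\le j\le k\le T$, be stochastic $r\times r$ matrices with $r\le n$ and $d_\tau(A_j,B_j)\le\delta\le1$. Then
$$\|A_1\cdots A_k-B_1\cdots B_k\|\le4n\tau T+2\delta S(T).$$

*Proof.* We first prove a bound on derivatives.

*Claim.* Let $P_1,\dots,P_k$, with $k\le T$, be composable rectangular stochastic matrices. Suppose $P_1$ has one row, and $P_j$ has at most $r$ columns for $j<k$. Let $\Delta_j$ have zero row sums and satisfy $|\Delta_j|\le P_j$. For a column $V$ with entries in $[-1,1]$, put $\varphi(\theta)=\prod_j(P_j+\theta\Delta_j)\,V$. Then
$$\varphi'(0)\le(5\log_2T+10)^{r-1}.$$

For $r=1$, only $\Delta_k$ can be nonzero, and the claim holds. Let $r\ge2$. The matrices $P_j^\pm=P_j\pm\Delta_j$ are stochastic, and
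$$P_j+\theta\Delta_j=\tfrac{1+\theta}2P_j^++\tfrac{1-\theta}2P_j^-.$$
The derivative is affine in each pair $(P_j^+,P_j^-)$. We may therefore assume that all these matrices are deterministic, and regard them as maps.

Put $V_j=P_{j+1}\cdots P_kV$. Order the column indices of $P_j$ by the value of $V_j$, breaking ties arbitrarily. We have
$$\varphi'(0)=\tfrac12\sum_{j,q}(P_1\cdots P_{j-1})(q)\,\big(V_j(P_j^+(q))-V_j(P_j^-(q))\big).$$
Exchanging $P_j^+(q)$ and $P_j^-(q)$ leaves $P_j$ unchanged. So, without decreasing the derivative, we may assume $P_j^+(q)\ge P_j^-(q)$ for all $j,q$.

Call $j<k$ *active* if $P_j^+\ne P_j^-$. Two pointwise comparable bijections onto a finite linear order are equal. Hence, for active $j$, one of the two maps has an image of size at most $r-1$. Call it $D_j$, and call the other $D_j'$. Then
$$P_j+\theta\Delta_j=\tfrac14D_j+\tfrac34(\widehat P_j+\theta\widehat\Delta_j),$$
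where $\widehat P_j=\frac13D_j+\frac23D_j'$ and $\widehat\Delta_j=\frac43\Delta_j$. Note that $|\widehat\Delta_j|\le2\widehat P_j$.

Independently at each active index, *cut* with probability $1/4$ by using the factor $D_j$. Otherwise use $\widehat P_j+\theta\widehat\Delta_j$. The expectation of the resulting product is $\varphi(\theta)$.

Let $Y$ be the largest number of successive active indices without a cut. Then $\Pr(Y\ge y)\le T(3/4)^y$, so $\mathbb EY\le\log_{4/3}T+4$.

Group the factors into blocks that end at the cuts and at $k$. At each cut, restrict the index set to the image of $D_j$. All inner dimensions are now at most $r-1$. Each block has at most $Y+1$ nonconstant factors, so its derivative at 0 is bounded in absolute value by $2(Y+1)$ times its value. Induction gives
$$\varphi'(0)\le\mathbb E[2(Y+1)]\,(5\log_2T+10)^{r-2}\le(5\log_2T+10)^{r-1}.$$
This proves the claim.

Now put $\widetilde A_j=(A_j+\tau J)/(1+r\tau)$, and define $\widetilde B_j$ likewise. This changes each of the two products by at most $2n\tau T$. Moreover,
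$$|\widetilde B_j-\widetilde A_j|\le2\delta\min(\widetilde A_j,\widetilde B_j).$$
Interpolate linearly from $\widetilde A_j$ to $\widetilde B_j$, simultaneously for all $j$. Apply the claim at each point, for each starting row and each $V$. The derivative of the product has norm at most $2\delta S(T)$, and integration finishes the proof. ∎

### 5.2 Compression

A *power expression* is built from letters, or edges of a graph, by concatenation and positive integer powers. Its *size* is the number of occurrences of letters or edges in it. A *rearrangement* of a path is a path with the same endpoints and the same multiset of edges. Paths may repeat vertices and edges.

We use the following standard cycle decomposition.

**Lemma 9.** In a directed multigraph with $v$ vertices and $m$ edges, every path has a rearrangement with a power expression of size at most $v^2+mv$.

*Proof.* Cut the path at the first visit to each vertex, and erase cycles within each part. The remaining path has length at most $v^2$ and visits the same vertices.

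The erased edges form a nonnegative integer circulation. Repeatedly subtract the largest possible multiple of a simple cycle in its support. Each subtraction removes an edge from the support, so at most $m$ cycles are used. Insert their powers into the remaining path. ∎

For a stochastic $r\times r$ matrix $A$ with $2\le r\le n$, define its *weight* $\beta(A)$ as the largest $\beta$ such that $A\ge\beta D$ for some deterministic nonsurjective $D$.

If $\beta(A)<1/r$, then choosing a largest entry in each row gives a permutation matrix $\Pi_A$. Every other entry of $A$ is at most $\beta(A)$, because changing one value of a permutation makes it nonsurjective.

Now consider graphs whose edges are labelled by stochastic $r\times r$ matrices. The matrix of a path is the product of its labels. Its weight is the sum of their weights. For $0<\delta,\tau\le1$, put $\lambda=n\ln(4/\tau)/\delta$.

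**Lemma 10.** In such a graph with $v$ vertices and $m$ edges, every path of weight at most $\delta/(4n)$ has a rearrangement with a power expression of size $(vm\,n!\,\lambda)^{O(1)}$, whose matrix is within $d_\tau$-distance $\delta$ of the original matrix.

*Proof.* Keep only the edges used by the path. Lift the graph to vertices $(x,\Pi)$, where $\Pi$ is a permutation matrix. An edge from $x$ to $x'$ with label $A$ lifts to an edge from $(x,\Pi)$ to $(x',\Pi\Pi_A)$ with label $\Pi A(\Pi\Pi_A)^{-1}$.

Lift the path, starting with $\Pi=I$. Its original matrix is its lifted matrix times the final permutation. It therefore suffices to rearrange the lifted path.

Let $Y_1,\dots,Y_k$ be the lifted labels, and let $\beta_j$ be the weights of the original labels. Let $G_j$ be the off-diagonal part of $Y_j$. Its entries are at most $\beta_j$, so
$$(1-n\beta_j)(I+G_j)\le Y_j\le I+G_j,\qquad J\le J(I+G_j)\le(1+n\beta_j)J.$$
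Put $P_j=(I+\tau J)(I+G_1)\cdots(I+G_j)$. Since $\sum_j\beta_j\le\delta/(4n)$,
$$Y_1\cdots Y_k+\tau J\ \le\ P_k\ \le\ e^{\delta/2}(Y_1\cdots Y_k+\tau J).\tag{1}$$
The same inequalities hold for every rearrangement. The entries of $P_j$ are nondecreasing in $j$ and lie in $[\tau,4]$.

Let $\gamma=\delta/(12n^2\ln(4/\tau))$. Cut the path greedily into maximal, possibly empty, *runs* with $P_{\rm end}\le(1+\gamma)P_{\rm start}$, separated by single edges. A run together with its following edge multiplies some entry by more than $1+\gamma$. So there are at most $3n^2\ln(4/\tau)/\gamma$ runs.

Fix a run. Let $P=P_{\rm start}$, and let $G$ be the sum of the $G_j$ in the run. From $P(I+G)\le P_{\rm end}$ we get $PG\le\gamma P$. If $X$ is the product of the factors $I+G_j$ of the run, in any order, then
$$P(I+G)\le PX\le P\sum_{l\ge0}G^l\le(1+2\gamma^2)P(I+G).$$
So reordering the run changes each entry of $PX$ by a factor of at most $1+2\gamma^2$.

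Rearrange every run using Lemma 9. Entrywise ratio bounds are preserved under multiplication by nonnegative matrices. By induction over the runs, the entries of $P_k$ change by a factor of at most
$$(1+2\gamma^2)^{3n^2\ln(4/\tau)/\gamma}\le e^{\delta/2}.$$
Together with (1), this gives the distance bound. The size bound holds because there are $\lambda^{O(1)}$ runs. ∎

**Proposition 11.** Let $N\ge2$ and $0<\varepsilon\le1/2$. For every word $w$ of length at most $N$, there is a word $w'$ of length at most $N^n$ with $\|M_w-M_{w'}\|\le\varepsilon$ that has a power expression of size
$$(n\log_2N/\varepsilon)^{O(n^5)}.$$

*Proof.* Put
$$T=N^n,\qquad \varepsilon_0=\frac\varepsilon{4n},\qquad \tau=\frac{\varepsilon_0}{8nT},\qquad \delta=\frac{\varepsilon_0}{4S(T)}.$$
Then $\lambda\le(n\log_2N/\varepsilon)^{O(n)}$. Lemma 8 gives the following fact.

> (∗) In a product of at most $T$ stochastic matrices, moving every factor by at most $\delta$ in $d_\tau$ changes the product by at most $\varepsilon_0$ in norm.

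For each $r\le n$, discretising the numbers $\ln(X(s,t)+\tau)$ partitions the stochastic $r\times r$ matrices into at most $\Lambda=\lambda^{O(n^2)}$ *cells* of $d_\tau$-diameter at most $\delta/2$.

We prove the following by induction on $r$, with a size bound $\sigma(r,v)$ determined along the way.

> In a multigraph with at most $v$ vertices and stochastic $r\times r$ labels, every path of length at most $N$ can be replaced by a path with the same endpoints, length at most $N^r$, matrix error at most $4r\varepsilon_0$, and a power expression of size at most $\sigma(r,v)$.

For $r=1$, erase cycles. This gives $\sigma(1,v)=v$. Let $r\ge2$.

*Step 1: reduce the number of edges.* Replace each edge by a fixed representative with the same endpoints and a label in the same cell. By (∗), the error is at most $\varepsilon_0$. At most $v^2\Lambda$ distinct edges remain.

*Step 2: form segments.* Put $\beta^*=64n^2\ln(2/\tau)/\delta^2$. Cut the path greedily into minimal segments $\omega_1,\dots,\omega_k$ of weight at least $\beta^*$, and a remainder $\rho$ of smaller weight.

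Each of these has weight at most $\beta^*+1$. It therefore splits greedily into $\lambda^{O(1)}$ single edges and paths of weight at most $\delta/(4n)$. Rearrange the latter paths by Lemma 10. By (∗), the error is at most $\varepsilon_0$.

Weights and lengths are unchanged. Each $\omega_j$, and $\rho$, now has an expression of size $(v\Lambda\,n!\,\lambda)^{O(1)}$. If $k\le1$, we are done.

*Step 3: reduce the dimension.* By Lemma 6, one factor in each segment can be replaced by a deterministic nonsurjective matrix, moving the segment's matrix by at most $\delta/2$. The resulting product has the form $UW$, where $U$ and $W$ are stochastic of sizes $r\times(r-1)$ and $(r-1)\times r$.

Thus, for every cell $c$ that contains the matrix of a segment, we can fix such a product $U_cW_c$ within distance $\delta$ of the whole cell. Let $c_j$ be the cell of $\omega_j$.

Build a new multigraph on vertices $(x,c)$, where $x$ is an old vertex and $c$ is a cell. For $2\le j\le k$, the segment $\omega_j$ gives an edge
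$$(\text{start of }\omega_j,\ c_{j-1})\longrightarrow(\text{end of }\omega_j,\ c_j)\quad\text{with label }W_{c_{j-1}}U_{c_j}.$$
These edges form a path with stochastic $(r-1)\times(r-1)$ labels. The induction hypothesis replaces it by a path with edges $j_1,\dots,j_l$, where $l\le N^{r-1}$. Our final path in the old graph is
$$\omega_1\,\omega_{j_1}\cdots\omega_{j_l}\,\rho.$$
Its length is at most $|\omega_1|+|\rho|+N^{r-1}\max_{j\ge2}|\omega_j|\le N^r$.

Take either of the two paths in the new graph, and multiply its matrix by $U_{c_1}$ on the left and $W_{c_k}$ on the right. Because the vertices record cells, the result is the product of the matrices $U_cW_c$ of the corresponding segments, with $\omega_1$ first.

Two applications of (∗) and the induction hypothesis now bound the error of Step 3 by $2\varepsilon_0+4(r-1)\varepsilon_0$. The total error is at most $4r\varepsilon_0$. Substituting expressions gives
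$$\sigma(r,v)\le\big(\sigma(r-1,v\Lambda)+2\big)\,(v\Lambda\,n!\,\lambda)^{O(1)}.$$

Apply the statement to the graph with one vertex and one loop per letter. Throughout the recursion $v\le\Lambda^n$, so $\sigma(n,1)\le\lambda^{O(n^4)}$. ∎

### 5.3 The algorithm

**Proposition 12.** Given any automaton $\mathcal A$, an integer $D\ge1$ and $0<\varepsilon\le1/2$, both in binary, one can compute in polynomial space a number $v$ with
$$\max_{|w|\le2^D}\Pr\nolimits_{\mathcal A}(w)-\varepsilon\ \le\ v\ \le\ \mathrm{val}(\mathcal A)+\varepsilon.$$

*Proof.* Apply Proposition 11, with error $\varepsilon/4$, to a best word of length at most $2^D$. The resulting expression has size at most $s$, where $\log s$ is polynomial in the input size. Its exponents are at most $2^{nD}$.

Evaluate powers by repeated squaring, and evaluate the larger side of each binary concatenation first. This gives a program with at most $H=O(snD)$ instructions and $O(\log s)$ matrix registers. An instruction loads a letter matrix or the identity, copies a register, or multiplies two registers.

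Choose $\delta,\tau>0$ with
$$4n\tau2^H+2\delta S(2^H)\le\frac{\varepsilon}{4H}.$$
Since $S(2^H)=(5H+10)^n$, both $\log(1/\delta)$ and $\log\log(1/\tau)$ can be taken polynomial in the input size.

Represent a stochastic matrix by an array of nonnegative floating-point numbers, interpreted by normalising each row. The entries of a product are computed by polynomially many additions, multiplications and divisions of nonnegative numbers. There is no subtraction. So mantissas of $O(\log(n/\delta))$ bits make the relative error at most $\delta/10$.

After each instruction, set entries below $\delta\tau/(10n)$ to zero. Exponents then have polynomially many bits. Each instruction returns a stochastic matrix within $d_\tau$-distance $\delta$ of the exact result on its operands.

Consider any program with at most $H$ instructions. Compare the execution that rounds only its first $j-1$ instructions with the one that rounds only its first $j$. Unfold the later instructions. Both outputs are products of at most $2^H$ stochastic matrices, and they differ only in the occurrences of the $j$-th result. By Lemma 8, they differ by at most $\varepsilon/(4H)$. So the fully rounded output is within $\varepsilon/4$ of the exact output, which is the matrix of a word.

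A nondeterministic polynomial-space machine guesses a program within these instruction and register bounds, one instruction at a time, and executes it with rounding. It outputs the acceptance probability as a multiple of $\varepsilon/4$, with additional error at most $\varepsilon/4$.

Every output is at most $\mathrm{val}(\mathcal A)+\varepsilon$, and some output satisfies the required lower bound. By Savitch's theorem, the largest output can be found in polynomial space. ∎

**Proof of the upper bound in Theorem B.** We may assume $\varepsilon\le1/2$. By Proposition 7, words of length at most $2^D$ reach the value within $\varepsilon/2$, where $D=2^{\mathrm{poly}(n)}\lceil\log_2(1/(p\varepsilon))\rceil$. This integer has polynomially many bits. Apply Proposition 12 with error $\varepsilon/2$. ∎

## 6. Any two leaks give undecidability

Consider the following four graphs, each with two edges $s_1\to t_1$ and $s_2\to t_2$. Vertices are distinct except for the stated identifications. The last two columns are used in the construction below.

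| Pattern | Identifications | Start | Accepting regions |
|---|---|---|---|
| fork | $s_1=s_2$ | $s_1$ | $t_1$ |
| parallel | none | uniform on $s_1,s_2$ | $t_1,s_2$ |
| exchange | $t_1=s_2,\ t_2=s_1$ | $s_1$ | $s_2$ |
| merge | $t_1=t_2=t$ | $t$ | $s_2$ |

Every leak graph with at least two edges contains one of these patterns. Indeed, the only other configuration of two edges is a path $a\to b\to c$ with $a\ne c$. Transitivity then gives $a\to c$, hence a fork. Theorem C therefore follows from Theorem A and the next proposition.

**Proposition 13.** For each pattern, it is undecidable to distinguish value 1 from value at most $1/2$ among automata whose leak graphs all embed in that pattern.

*Proof.* It is undecidable whether a given probabilistic automaton $\mathcal D$ accepts some word with probability greater than $1/2$ [P, GO]. We amplify this difference by repeated tests, as in [CL, GO], while controlling all leak graphs.

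*Construction.* The states are the vertices of the pattern, called *homes*, and two copies of the states of $\mathcal D$, called *pipes* 1 and 2. We add two letters, `test` and `move`.

* The letters of $\mathcal D$ and `test` fix the homes. From pipe $j$, they lead to $s_j$ with probability $1/2$.
* With the remaining probability $1/2$, a letter of $\mathcal D$ acts in the pipe as in $\mathcal D$.
* With the remaining probability $1/2$, `test` leads to the initial state of pipe $j$ if the current state is accepting ($j=1$) or rejecting ($j=2$) in $\mathcal D$. Otherwise it leads to $s_j$.
* The letter `move` is the composition of two steps. First, every state of pipe $j$ goes to $t_j$, and homes stay fixed. Then, for each $j$, the home $s_j$ sends probability $1/4$ to the initial state of pipe $j$. The remaining mass stays at its home.

The *region* of a home $x$ consists of $x$ and the pipes $j$ with $s_j=x$. The table specifies the start and the accepting regions. For the parallel pattern, a fresh rejecting initial state produces the starting distribution on the first letter.

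For the merge pattern, add an absorbing home $\bot$ and a letter `reset`. This letter sends the region of $s_1$ to $\bot$, the region of $s_2$ to $s_2$, and $t$ uniformly to $s_1$ and $s_2$.

*Leak graphs.* Let the words $w_k$ define an idempotent limit pair $(e,B)$. Passing to a subsequence, we may assume one of three cases.

If all $w_k$ are empty, there is no leak.

Suppose they are all nonempty and avoid `reset`. Every letter sends at least half of the mass of every state to homes. So each class of $e$ contains a home; choose one for each class. A leak gives a path in the pattern between the two chosen homes. In each pattern, a path between distinct vertices implies an edge between them. So the leak graph embeds in the pattern.

Finally, suppose all $w_k$ contain `reset`. By compactness, the limit has the form $XM_{\texttt{reset}}Y$, where $X$ and $Y$ are stochastic and fix $\bot$. The row of a recurrent state $r\ne\bot$ avoids $\bot$. So row $r$ of $X$ is supported on $t$ and the region of $s_2$, and $(XM_{\texttt{reset}})(r,s_2)>0$.

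The class of $r$ therefore contains the support of row $s_2$ of $Y$. Hence there is at most one class other than $\{\bot\}$. As $\bot$ is absorbing, there is at most one leak.

*Transfers.* Let $m(x)$ be the mass of the region of $x$. After the start, only `move` and `reset` change these masses. Suppose two successive letters `move` enclose
$$z=w_1\,\texttt{test}\cdots w_k\,\texttt{test}\,w',$$
where the $w_l$ and $w'$ are words of $\mathcal D$. The second `move` transfers a fraction $x_j$ of $m(s_j)$ to the region of $t_j$, simultaneously for $j=1,2$, where
$$x_1=\tfrac14\,2^{-|z|}\prod_l\Pr\nolimits_{\mathcal D}(w_l),\qquad x_2=\tfrac14\,2^{-|z|}\prod_l\big(1-\Pr\nolimits_{\mathcal D}(w_l)\big).$$
At the first `move`, and at the first `move` after a `reset`, the pipes are empty and $x_1=x_2=0$.

*Negative instances.* Suppose $\Pr_{\mathcal D}(w)\le1/2$ for all $w$. Then always $x_1\le x_2\le1/4$. In each case, an invariant bounds the value by $1/2$.

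* Fork: $m(t_1)\le m(t_2)$.
* Parallel: $m(s_2)\le m(s_1)$ and $m(s_1)+m(t_1)=1/2$.
* Exchange: $m(s_2)\le1/2$. The update $y\mapsto(1-x_2)y+x_1(1-y)$ is increasing and maps $1/2$ to at most $1/2$.
* Merge: $m(s_2)\le m(s_1)+m(\bot)$. A `move` preserves this because $1-x_2\le1-x_1$. A `reset` adds $m(t)/2$ to both sides.

*Positive instances.* Suppose $\Pr_{\mathcal D}(w)>1/2$. For $z_k=(w\,\texttt{test})^k$, we have $x_1>0$ and $x_2/x_1\to0$. Choose integers $\ell_k$ with $\ell_kx_1\to\infty$ and $\ell_kx_2\to0$. Put $u_k=\texttt{move}\,(z_k\,\texttt{move})^{\ell_k}$.

Start from any home and read $u_k$. A transfer along edge 2 occurs with probability at most $\ell_kx_2\to0$. The run stays in the region of $s_1$ throughout with probability at most $(1-x_1)^{\ell_k}\to0$. So, with probability tending to 1, $u_k$ takes $s_1$ to the region of $t_1$ and leaves every other home in its own region.

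This gives value 1 for the fork, parallel and exchange patterns. For the merge pattern, the acceptance probability of $(\texttt{reset}\,u_k)^l$ tends to $1-2^{-l}$ as $k\to\infty$. So the value is again 1. ∎

## 7. Examples and lower bounds

This section completes the proofs of Theorems A and B.

**A one-leak automaton that is not leaktight.** Take states $x,y,z$, with $z$ absorbing. The letter $a$ fixes $x$ and sends $y$ uniformly to $x$ and $y$. The letter $b$ sends $x$ to $y$ and $y$ to $z$. The words $(a^kb)^2$ define an idempotent limit pair with the leak $\{y\}\to\{z\}$.

Words without $b$ give no leak. A limit of words containing $b$ has the form $XM_bY$. For a recurrent state $r\ne z$, row $r$ of $X$ must be concentrated on $x$. So the class of $r$ is the support of row $y$ of $Y$. There is thus at most one class other than $\{z\}$, and at most one leak.

**Steerable automata with many leaks.** Take $k$ disjoint copies of this automaton on disjoint alphabets, where each letter fixes the other copies. The monoid $\mathcal G$ is the direct product of the $k$ monoids, and routings act componentwise. So the automaton is steerable. It has a leak graph with $k$ edges.

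**PSPACE-hardness.** We use the standard reduction from nonemptiness of the intersection of $k$ deterministic automata, which is PSPACE-hard [Ko]. The first letter chooses one of the automata uniformly. The value is 1 if the intersection is nonempty, and at most $1-1/k$ otherwise. There are finitely many matrices $M_w$, so every limit pair has equal components. The automaton is therefore leaktight.

**A doubly exponentially small gap.** Use $k$ two-state components for the bits of a counter, a state $s$, and absorbing states $\top,\bot$. From a fresh initial state, the first letter chooses uniformly among $s$ and the $k$ zero states.

There are $k$ letters. The letter $a_j$ changes the bits below $j$ from 1 to 0, changes bit $j$ from 0 to 1, and fixes higher bits. A component holding the wrong bit goes to $\bot$. Every letter sends $s$ uniformly to $s$ and $\top$. The rejecting states are the initial state, $s$ and $\bot$.

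After the first letter, the longest word that avoids $\bot$ has $2^k-1$ letters. Hence
$$1-\mathrm{val}=\frac{2^{-(2^k-1)}}{k+1},\qquad n=2k+4.$$
In limits of nonempty words, neither $s$ nor the initial state is recurrent. From all other states the automaton is deterministic. So it is leaktight.

**Exact comparison is undecidable.** Given $\mathcal D$, halve all its transition probabilities. On every letter, send probability $1/4$ to each of two new sinks, one accepting and one rejecting. In limits of nonempty words only the sinks are recurrent, so the new automaton is leaktight. It accepts $w$ with probability $\frac12+2^{-|w|}(\Pr_{\mathcal D}(w)-\frac12)$. Its value exceeds $1/2$ exactly when that of $\mathcal D$ does.

**Theorem B covers polynomial ambiguity.** In a polynomially ambiguous automaton, delete unreachable states and merge the states that cannot reach $F$ into a sink. No state then has two distinct cycles on the same word.

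Let the words $w_k$ define an idempotent limit pair. Each class is a singleton $\{r\}$, since otherwise $w_k^2$ would label two cycles at $r$. The number $M_{w_k}(r,r)$ tends to 1 and is the probability of a single path. Such a probability is either 1 or at most $1-p$. So it is eventually 1, and no leak leaves $\{r\}$. Thus Theorem B extends the approximation result of [DJ+].
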